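# Lifting preferences to sets of size three is already Π₂ᵖ-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maly proved that it is Π₂ᵖ-complete to decide whether every linear order on a set of objects lifts to a total ranking of a given family of sets that satisfies dominance and independence, or dominance and strict independence. His reductions use sets of unbounded size. We prove that the problem is Π₂ᵖ-complete for sets of size at most three, which is optimal. For partial rankings we show that the exact threshold for hardness is four. We also settle two questions he left open: weak orderability under ordinary independence is NP-complete, and succinct strong orderability is complete for the second level of the exponential hierarchy.

## 1. Introduction

Let $X$ be a finite set with a linear order $<$, and let $\mathcal F$ be a family of nonempty subsets of $X$. We write $abc$ for $\{a,b,c\}$ and $A+x$ for $A\cup\{x\}$. An *$x$-edge* is a pair $(A,A+x)$ of members of $\mathcal F$ with $x\notin A$; its *source* is $A$.

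Consider the following axioms for a preorder $\preceq$ on $\mathcal F$ with strict part $\prec$. Here $(A,A+x)$ and $(B,B+x)$ range over $x$-edges.

* **(D) Dominance.** $A\prec A+x$ if $x>\max A$, and $A+x\prec A$ if $x<\min A$.
* **(I) Independence.** $A\prec B$ implies $A+x\preceq B+x$.
* **(SI) Strict independence.** $A\prec B$ implies $A+x\prec B+x$.
* **(E) Extension.** If $\{x\},\{y\}\in\mathcal F$ and $x<y$, then $\{x\}\prec\{y\}$.

A *specification* requires (D), one of (I) and (SI), and optionally (E). It also requires $\preceq$ to be a total preorder, a linear order or a partial order. We call the specification *total* in the first two cases and *partial* in the third. For linear and partial orders, (I) and (SI) coincide.

Each specification gives three decision problems.

* **Fixed:** given $\mathcal F$ and $<$, is there a ranking that meets the specification?
* **Strong:** given $\mathcal F$, is there one for every order $<$?
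* **Weak:** given $\mathcal F$, is there one for some order $<$?

### Previous results

On the full power set, (D) and (I) are incompatible for total preorders when $|X|\ge6$ (Kannai and Peleg [5]). Axioms (D) and (SI) are incompatible when $|X|\ge3$ (Barberà and Pattanaik [1]).

Maly and Woltran [8] proved NP-completeness results for Fixed with total rankings and gave a polynomial algorithm for partial rankings. Maly, Truszczyński and Woltran [7] studied Strong and Weak for the connected vertex sets of a graph.

The best general results that I know of are due to Maly [6]:

1. Strong is Π₂ᵖ-complete for total specifications and coNP-complete for partial ones. In both reductions the set size grows linearly with the input formula.
2. Weak is NP-complete under (SI). For total preorders under (I), it is left open [6, Table 1 and Section 4].
3. If the input is encoded by a circuit, Strong is NEXP-hard for total specifications. Completeness for the second level of the exponential hierarchy is conjectured [6, Section 3.3].

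### New results

The *rank* of a family is the largest size of a member.

**Theorem 1.** For every total specification, Strong is Π₂ᵖ-complete and Fixed is NP-complete on families of rank at most 3. This holds even for families with at most six singletons. Every family of rank at most 2 is a yes-instance.

**Theorem 2.** For every partial specification, Strong is in P on families of rank at most 3 and is coNP-complete on families of rank at most 4.

**Theorem 3.** For every total specification, Weak is NP-complete, even on families of rank at most 15.

The new cases of Theorem 3 are total preorders under (I), with or without (E). I do not claim that 15 is optimal.

**Corollary 4.** For every total specification, the circuit-encoded version of Strong is $\Pi_2^{\mathrm{EXP}}$-complete.

The proof of Theorem 1 has three ingredients. A constant-size *seed* can be ranked under every order, but becomes contradictory under one order if three comparisons are added (Section 3). *Wires* transmit comparisons between pairs without side effects (Section 4). A network of wires forces a comparison when a given quantified formula is false (Section 5).

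## 2. Preliminaries

All axioms are preserved by reversing both $<$ and $\preceq$. Axiom (SI) implies (I). For a total preorder, the contrapositive of (I) is
$$A+x\prec B+x\ \Longrightarrow\ A\preceq B. \tag{R}$$
The axioms can be checked in polynomial time. Hence Fixed and Weak are in NP, and Strong is in Π₂ᵖ.

The *span* of $A$ is $(\min A,\max A)$. We compare spans componentwise. If $\operatorname{span}A\le\operatorname{span}B$, then $\operatorname{span}(A+x)\le\operatorname{span}(B+x)$.

A valuation $v:\mathcal F\to\mathbb R$ defines a total preorder. Put $\sigma(x,a)=1$ if $x>a$ and $\sigma(x,a)=-1$ if $x<a$. An edge $(A,A+x)$ *follows* $a\in A$ if $v(A+x)-v(A)$ has sign $\sigma(x,a)$. An edge that follows some element of its source satisfies (D).

Two $x$-edges are *aligned* if
$$(v(A)-v(B))\,(v(A+x)-v(B+x))>0.$$
In particular, two $x$-edges whose values lie in disjoint intervals are aligned.

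Call $v$ *good* if it satisfies (D), (I) and (E). Call it *strict* if it is good and, for each $x$, any two distinct $x$-edges are aligned. Strictness is a system of strict inequalities. A strict valuation can therefore be perturbed to an injective one, which gives a linear order satisfying (D), (SI) and (E).

For rank at most 2, identify $X$ with $\{1,\dots,n\}$ and put $v(A)=2^{\min A}+2^{\max A}$. Every source is a singleton, and $v(\{a\}+x)$ is the average of $2^{a+1}$ and $2^{x+1}$. So $v$ is strict, which proves the last sentence of Theorem 1.

## 3. Two seeds

The *reference order* on ten objects is
$$L<y<a<p<c<d<q<b<z<H.$$
The *mirror map* exchanges $L\leftrightarrow H$, $y\leftrightarrow z$, $a\leftrightarrow b$, $p\leftrightarrow q$ and $c\leftrightarrow d$. Put
$$\begin{aligned}
\mathcal K_0&=\{\{a\},\{b\},\{c\},\{H\},\ ab,\ aH,\ bH,\ abH,\ cH,\ pc,\ pcH\},\\
\mathcal K_0^s&=\{\{c\},\{H\},\ ab,\ aH,\ bH,\ abH,\ cH,\ ya,\ yaH,\ yc,\ ycH,\ ap,\ yap\}.
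\end{aligned}$$
Let $\mathcal K$ be the union of $\mathcal K_0$ and its mirror image, and define $\mathcal K^s$ likewise. They have six and four singletons, respectively. Each seed has three *gaps* $(A_i,B_i)$:
$$\begin{aligned}
\mathcal K:&\quad(\{a\},pc),\quad(\{c\},\{d\}),\quad(dq,\{b\});\\
\mathcal K^s:&\quad(ap,\{c\}),\quad(\{c\},\{d\}),\quad(\{d\},qb).
\end{aligned}$$
In each gap, $\max A_i$ immediately precedes $\min B_i$ in the reference order.

The next lemma adapts the Kannai–Peleg argument.

**Lemma 5.** Under the reference order, no total preorder on $\mathcal K$ satisfies (D), (I) and $A_i\prec B_i$ for all three gaps. The same holds for $\mathcal K^s$ with (SI) in place of (I).

*Proof.* Suppose there is such a preorder. We first show $abH\prec cH$.

In $\mathcal K$, the comparison $bH\prec\{H\}$ gives $abH\preceq aH$. The first gap gives $aH\preceq pcH$, and (D) gives $pcH\prec cH$.

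In $\mathcal K^s$, the comparison $bH\prec\{H\}$ gives $abH\prec aH$. Dominance and the first gap give $ya\prec yap\prec yc$. Hence $yaH\prec ycH$, and $aH\preceq cH$ by (R).

In both cases, (R) now gives $ab\preceq\{c\}$. The mirror argument, using the third gap, gives $\{d\}\preceq ab$. This contradicts the second gap. ∎

**Lemma 6.** Under every order of the objects, $\mathcal K$ has a good valuation and $\mathcal K^s$ has a strict valuation.

*Proof for $\mathcal K$.* Choose an increasing map $u$ from objects to reals that sends $\{L,a,b,H\}$ onto $\{1,2,3,4\}$. For subsets of these four objects, put
$$v(A)=\tfrac12\bigl(u(\min A)+u(\max A)\bigr).$$
This satisfies (D). To check (I), take two $x$-edges with $v(A)<v(B)$. The claim is clear if the spans of $A$ and $B$ are comparable. Otherwise, one set consists of the middle one of the three objects other than $x$, and the other set contains the outer two. If $u(x)\in\{1,4\}$, this would give $v(A)=v(B)$. So $u(x)\in\{2,3\}$, and then $v(A+x)=v(B+x)=5/2$.

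Next put $v(\{c\})=u(c)$. With $A$ ranging over $\{a\},\{b\},ab$, define
$$l=\max\{v(A+H):v(A)<u(c)\},\qquad r=\min\{v(A+H):v(A)>u(c)\},$$
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. By (I), $l\le r$.

Each $v(A+H)$ equals $v(A)$ or lies strictly between $v(A)$ and $u(H)$. So if $c<H$, then $l<u(H)$ and $r>u(c)$. If $H<c$, then $l<u(c)$ and $r>u(H)$. In either case we can choose $v(cH)\in[l,r]$ strictly between $u(c)$ and $u(H)$. This preserves (D) and (I), because $(\{H\},cH)$ is the only $c$-edge.

Now place $pc$ and $pcH$ above all previous values if $p>c$, and below them if $p<c$. Give them the same relative order as $\{c\}$ and $cH$. The two $p$-edges follow $c$ and are aligned. The edge $(pc,pcH)$ follows $c$ and is separated from all other $H$-edges.

Add $\{d\},dL,qd,qdL$ in the same way. Axiom (E) holds because each singleton has its $u$-value.

*Proof for $\mathcal K^s$.* The edges of $\mathcal K_0^s$ are exactly the following.

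| Added object | Sources |
|---|---|
| $H$ | $ab,\ \{c\},\ ya,\ yc$ |
| $a$ | $\{H\},\ bH$ |
| $b$ | $\{H\},\ aH$ |
| $c$ | $\{H\}$ |
| $p$ | $ya$ |
| $y$ | $\{c\},\ cH,\ aH,\ ap$ |

Every edge of $\mathcal K^s$ is one of these or a mirror image of one.

Choose an increasing map $u$ whose values are linearly independent over $\mathbb Q$. Put
$$h=u(H),\qquad \pi_a=\tfrac12(u(a)+h),\qquad \pi_b=\tfrac12(u(b)+h),\qquad \varphi(t)=h+\varepsilon(t-h).$$
Take $\varepsilon>0$ small, and then $\delta>0$ small in terms of $\varepsilon$. Define
$$\begin{gathered}
v(\{H\})=h,\qquad v(\{c\})=u(c),\qquad v(ab)=\tfrac12(u(a)+u(b)),\\
v(aH)=\varphi(\pi_a),\qquad v(bH)=\varphi(\pi_b),\\
v(yc)=u(c)+\delta\sigma(y,c),\qquad v(ya)=\pi_a+\delta\sigma(y,a),\\
v(yap)=v(ya)+\delta\sigma(p,a),\qquad v(ap)=v(yap)-\delta\sigma(y,a),
\end{gathered}$$
and put $v(A+H)=\varphi(v(A))$ for the four sources $A$ of $H$-edges. We check the rows of the table.

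* The $H$-edges have distinct source values and $\varphi$ is increasing, so they are aligned. The map $\varphi$ moves values towards $h$. So the edges from $\{c\}$ and $yc$ follow $c$, the edge from $ya$ follows $a$, and the edge from $ab$ follows $a$ or $b$.
* Both $a$-edges have increment $\varepsilon(u(a)-h)/2$, and their source values differ. They are therefore aligned and follow $H$. The same applies to the $b$-edges.
* The $c$-edge follows $H$, and the $p$-edge follows $a$.
* The four $y$-edges follow $c,c,a,a$, respectively. As $\delta\to0$ they shrink to the distinct points $u(c),\varphi(u(c)),\varphi(\pi_a),\pi_a$. So they are aligned.

Use the mirror formulas on the mirror image. They give the same value to $ab$, the only shared set. The only shared objects are $a$ and $b$. Their edges lie within $O(\varepsilon)$ of $u(H)$ in one half and of $u(L)$ in the other, so they are aligned. Each singleton has its $u$-value, so (E) holds. ∎

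## 4. Wires

Let $\mathcal C$ be a family, called the *core*. A *node* is an ordered pair $(a_1,a_2)$ whose underlying two-element set belongs to $\mathcal C$. We use the same letter for a node and its set. The node is *positive* if $a_1<a_2$ and *negative* otherwise.

A *hinge* on two pairs $ab$ and $bc$ consists of a new object $n$ and the sets
$$abn,\quad bn,\quad bcn.$$
We call $b$ its *pivot*. A *wire* $A\to B$ between disjoint nodes $A=(a_1,a_2)$ and $B=(b_1,b_2)$ consists of:

* the *link* $a_2b_1$;
* a hinge on $a_1a_2$ and $a_2b_1$;
* a hinge on $a_2b_1$ and $b_1b_2$.

We impose the following conditions on wires.

**(W)** Neither $\{a_2\}$ nor $\{b_1\}$ is in $\mathcal C$. No member of $\mathcal C$ contains a link. Different wires have different links.

A wire is *increasing* if $a_1<a_2<b_1<b_2$. A valuation of $\mathcal C$ *respects* the wire if $v(A)<v(B)$ when both nodes are positive, and $v(A)>v(B)$ when both are negative. Nothing is required when their signs differ.

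Forcing comparisons through (R) with auxiliary objects is an idea from [6]. Part (b) below shows that wires do this without side effects, whatever the order.

**Lemma 7.** Let $\mathcal F$ consist of $\mathcal C$ and wires satisfying (W).

(a) Every order of the core objects extends to an order under which each total preorder on $\mathcal F$ satisfying (D) and (I) has $A\preceq B$ for every increasing wire $A\to B$.

(b) Fix any order of all the objects. A good (respectively strict) valuation of $\mathcal C$ that respects all wires extends to a good (respectively strict) valuation of $\mathcal F$.

*Proof.* (a) Insert each hinge object after its pivot and before the next core object. A hinge of an increasing wire then has $a<b<n<c$. Dominance gives $abn\prec bn\prec bcn$, and (R) gives $ab\preceq bc$. Apply this to both hinges of the wire.

(b) Choose the value of each link so that it is

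* above $v(A)$ if $A$ is positive, and below $v(A)$ if $A$ is negative;
* below $v(B)$ if $B$ is positive, and above $v(B)$ if $B$ is negative.

This is possible because the wire is respected. By (W), adding the links creates no edges. Every hinge now has $v(ab)\ne v(bc)$. Moreover, $v(ab)<v(bc)$ if $a<b<c$, and $v(ab)>v(bc)$ if $c<b<a$.

A hinge creates exactly four edges: the internal edges $(bn,abn)$ and $(bn,bcn)$, and the $n$-edges $(ab,abn)$ and $(bc,bcn)$. Order its three sets so that both internal edges follow $b$, and so that $abn,bcn$ have the same relative order as $ab,bc$. If $b$ lies between $a$ and $c$, the first requirement implies the second. Otherwise the first requirement puts $bn$ above both triples or below both, leaving their relative order free.

Give each hinge its own interval of values, disjoint from those of the other hinges. Put this interval above the core and all links if $n>b$, and below them if $n<b$. The two $n$-edges follow $b$ and are aligned. Each internal edge is separated from every other edge that adds the same object, so it is aligned with that edge. No singletons have been added. ∎

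## 5. Encoding a quantified formula

Let $\Phi=\forall\vec\xi\,\exists\vec\eta\ \psi$, where $\psi$ is in 3-CNF. Deciding the truth of such formulas is Π₂ᵖ-complete [10, 11].

### Logical nodes and rules

Introduce the following *logical nodes*.

| Level | Nodes |
|---|---|
| 1 | $S$ |
| 2 | a *selector* $M_\lambda$ for each universal literal $\lambda$ |
| 3 | $[\lambda]$ for each literal $\lambda$ |
| 4 | $N_j$ for each clause $j$ |
| 5 | $T$ |

These are disjoint pairs of new objects, with one exception: $M_\xi$ and $M_{\neg\xi}$ are the two orderings of the same pair. Under any order, exactly one of the two is positive.

A *rule* has the form $A,A'\Rightarrow B,B'$. It is read as "if both premises hold, then at least one conclusion holds". We abbreviate $A,A\Rightarrow B,B$ to $A\Rightarrow B$. The rules are:

* $S,S\Rightarrow[\eta],[\neg\eta]$ for each existential variable $\eta$;
* $S\Rightarrow M_\lambda$ and $M_\lambda\Rightarrow[\lambda]$ for each universal literal $\lambda$;
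* $[\neg\lambda_1],[\neg\lambda_2]\Rightarrow N_j,N_j$ and $N_j,[\neg\lambda_3]\Rightarrow T,T$ for the $j$th clause $\lambda_1\vee\lambda_2\vee\lambda_3$.

In every rule, both premises have lower level than both conclusions.

### The gadget for a rule

For each rule $A,A'\Rightarrow B,B'$, take five new objects $r,s,r',s',x$. Add two *switches*, each consisting of two nodes and their union:
$$U=(r,s),\quad V=(x,s),\quad rxs;\qquad\qquad U'=(r',x),\quad V'=(r',s'),\quad r'xs'.$$
Add the wires $A\to U$, $V\to B$, $A'\to U'$ and $V'\to B'$.

The core $\mathcal C(\Phi)$ consists of the logical nodes and the switches. It has no singletons, and its only edges are the two inside each switch. The only objects added by more than one core edge are the objects $x$. Each is added by exactly two, namely $(rs,rxs)$ and $(r's',r'xs')$.

The four links of a rule join $r,s,r',s'$, respectively, to objects of logical nodes. Hence (W) holds.

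**Lemma 8.** If $\Phi$ is false, there is an order of the core objects, with $S$ and $T$ positive, that has the following property. Every total preorder on $\mathcal C(\Phi)$ that satisfies (D), (I), and $A\preceq B$ for all increasing wires $A\to B$, has $S\preceq T$.

*Proof.* Fix an assignment of the universal variables with no satisfying extension. List the objects of the logical nodes level by level. Make every logical node positive except the selectors of false literals. For each rule, insert $r<r'<x<s<s'$ just after the highest level of its premises.

Consider a rule that involves no negative selector. Its four wires are increasing. Suppose both conclusions are ranked strictly below both premises. Then
$$r's'\preceq B'\prec A\preceq rs,$$
so $r'xs'\preceq rxs$ by (I). But (D) and the other two wires give
$$rxs\prec xs\preceq B\prec A'\preceq r'x\prec r'xs',$$
a contradiction.

Call a node $A$ *high* if $S\preceq A$. We have shown that if both premises of such a rule are high, then one of its conclusions is high.

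Thus $[\lambda]$ is high for each true universal literal. For each existential variable $\eta$, one of $[\eta],[\neg\eta]$ is high. Extend the assignment so that $[\lambda]$ is high for every true literal $\lambda$. Some clause $j$ is false. Its two rules make first $N_j$ and then $T$ high. ∎

If there are no universal variables, this order is defined regardless of the truth of $\Phi$ and is computable in polynomial time.

**Lemma 9.** If $\Phi$ is true, then under every order $\mathcal C(\Phi)$ has a strict valuation that respects all wires and satisfies:

* $v(S)>0$ if $S$ is positive, and $v(S)<0$ otherwise;
* $v(T)<0$ if $T$ is positive, and $v(T)>0$ otherwise.

*Proof.* The statement is invariant under reversing the order and negating $v$. So assume $S$ is positive.

**Logical nodes.** Make a universal literal $\lambda$ true exactly when $M_\lambda$ is positive, and extend this to an assignment satisfying $\psi$. Put $f=1$ on

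* $S$ and the positive selectors,
* the nodes $[\lambda]$ with $\lambda$ true,
* the nodes $N_j$ for which the first two literals of clause $j$ are false.

Put $f=0$ on all other logical nodes, including $T$. Then $f$ satisfies every rule that involves no negative selector.

Give each positive logical node the value
$$v(A)=\operatorname{level}(A)+10f(A).$$
A negative selector is the same set as a positive one, so it has value $12$. Give every other negative logical node the value $-\operatorname{level}(A)$. All these values lie in $[-5,14]$.

**One switch.** In each switch we make both edges follow the object common to its two nodes. This guarantees (D). The two edges form a path, so this can be done inside any open interval.

Consider a switch with wires $A\to U$ and $V\to B$. The discussion applies equally to primed switches. "Near" means within distance $1/10$. In each of the following cases, the placement respects both wires.

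1. *$A$ is positive and $B$ is negative.* Put the switch near $20$.
2. *$A$ is negative and $B$ is positive.* Put it near $-20$.
3. *Both are negative.* Then $A\ne S$, so $B$ is not a selector. Hence $v(B)=-\operatorname{level}(B)\le v(A)-1$. Put the switch near $v(B)+\frac12$, which is at most $-\frac32$.
4. *Both are positive and $f(A)\le f(B)$.* Then $v(A)+1\le v(B)$. Put the switch near $v(B)-\frac12$ if $f(B)=1$, and near $v(A)+\frac12$ if $f(B)=0$.
5. *Both are positive, $f(A)=1$ and $f(B)=0$.*
   * If $U$ is negative, put the whole switch just below $v(B)$.
   * If $U$ is positive and $V$ is negative, put it just above $v(A)$.
   * If both are positive, put $U$ just above $v(A)$ and $V$ just below $v(B)$. Their common object is now the maximum or the minimum of the triple. Accordingly, put the triple just below $V$ or just above $U$. Both edges then follow the common object.

In case 5 the switch lies in the interval
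$$J=[\,v(B)-\tfrac1{10},\ v(A)+\tfrac1{10}\,]\subset(1,15).$$

**The two switches of a rule.** To obtain strictness, it suffices to place these two switches in disjoint intervals, since their $x$-edges are then aligned.

If neither is in case 5, choose disjoint small intervals near the prescribed points. They cannot both be in case 5, because $f$ would then violate a rule whose logical nodes are all positive.

Suppose the switch between $A$ and $B$ is in case 5, and the other one, between $A'$ and $B'$, is not. We show that the latter avoids $J$. This is immediate in cases 1–3. In case 4 with $f(B')=1$, it lies near
$$10+\operatorname{level}(B')-\tfrac12\ \ge\ v(A)+\tfrac12.$$
In case 4 with $f(B')=0$, we have $f(A')=0$, and it lies near
$$\operatorname{level}(A')+\tfrac12\ \le\ v(B)-\tfrac12.$$
Both inequalities hold because premises have lower level than conclusions. The same argument applies with the two switches exchanged. So $v$ is strict.

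Finally, $v(S)=11$. If $T$ is positive, then $v(T)=5$, and we subtract $8$ from all values. Otherwise $v(T)=-5$, and we add $10$ to all values. ∎

## 6. Proofs of Theorem 1 and Corollary 4

**Construction.** Use the seed $\mathcal K$ for total preorders under (I), and $\mathcal K^s$ for all other total specifications. Turn each gap $(A_i,B_i)$ into two terminal nodes $\hat A_i,\hat B_i$:

* An end that is a pair becomes a node, listed in the reference order.
* If $A_i=\{g\}$, add the pair $\hat A_i=(g,g^+)$, where $g^+$ is a new object.
* If $B_i=\{g\}$, add the pair $\hat B_i=(g^-,g)$, where $g^-$ is a new object.

Each new pair creates one edge, and no other edge of the enlarged seed adds its new object. So Lemma 6 remains true for the enlarged seed.

For each gap, take a disjoint copy of $\mathcal C(\Phi)$ with its wires, and call its end nodes $S_i,T_i$. Add wires $\hat A_i\to S_i$ and $T_i\to\hat B_i$. The core is the enlarged seed together with the three copies of $\mathcal C(\Phi)$.

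Each of the six new links joins an object of a different $S_i$ or $T_i$ to $p$, $q$ or some $g^\pm$. None of these objects forms a singleton, so (W) holds. The resulting family $\mathcal F_\Phi$ has rank 3, at most six singletons, and $O(|\Phi|)$ members.

**Suppose $\Phi$ is true.** Fix any order. Value the enlarged seed by Lemma 6 and the three copies by Lemma 9. These four parts have disjoint objects, and only the seed has singletons. So the combined valuation is good, and it is strict if the seed is $\mathcal K^s$.

Scale the seed's values by a small positive factor, so that they are closer to $0$ than every $v(S_i)$ and $v(T_i)$. The sign conditions of Lemma 9 then imply that the six new wires are respected. Lemma 7(b) yields the required ranking of $\mathcal F_\Phi$, including (E).

**Suppose $\Phi$ is false.** Start with the reference order. Between $\max A_i$ and $\min B_i$, insert

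1. the new object $g^+$ of this gap, if there is one;
2. the core objects of the $i$th copy, ordered as in Lemma 8;
3. the new object $g^-$ of this gap, if there is one.

The six new wires are increasing. Extend the order by Lemma 7(a). By Lemmas 7(a) and 8, any ranking that meets the specification has
$$A_i\preceq\hat A_i\preceq S_i\preceq T_i\preceq\hat B_i\preceq B_i.$$
Every gap has a singleton end, so the first or the last comparison is strict by (D). Thus $A_i\prec B_i$ for all three gaps, contradicting Lemma 5. This argument does not use (E).

Hence Strong is Π₂ᵖ-hard. Without universal variables, the order just described is computable in polynomial time, so the same construction reduces 3-SAT to Fixed. This proves Theorem 1. ∎

**Proof of Corollary 4.** As in [6], a family is encoded by $|X|$ followed by the characteristic vectors of its members. The input is a circuit that, given $i$, reports whether this string has an $i$th bit and what that bit is.

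The class $\Pi_2^{\mathrm{EXP}}$ consists of the languages $\{w:\forall\alpha\,\exists\beta\ R(w,\alpha,\beta)\}$, where the lengths of $\alpha,\beta$ and the deterministic running time of $R$ are at most $2^{\operatorname{poly}(|w|)}$. Membership follows by expanding the circuit.

For hardness, apply the Cook–Levin tableau construction to $R$, and quantify the tableau variables existentially. This gives an exponentially long $\forall\exists$ 3-CNF formula $\Phi_w$. The numbers of its variables of each kind and of its clauses, and its $j$th clause, are computable in time $\operatorname{poly}(|w|)$.

The family $\mathcal F_{\Phi_w}$ consists of a constant part and one fixed template for each universal variable, existential variable and clause. Number its objects and members template by template. The at most three objects of a member can then be computed from the member's index by arithmetic and at most one clause lookup. So each bit of the encoding is computable in time $\operatorname{poly}(|w|)$, and a circuit for it can be built in polynomial time. Correctness was proved above. ∎

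## 7. Partial orders: proof of Theorem 2

### Rank three

For rank three, the Barberà–Pattanaik configuration is the only obstruction.

**Proposition 10.** Let $\mathcal F$ have rank at most 3, and fix $<$. A partial order satisfying (D) and (SI) exists if and only if there are no $a<b<c$ with
$$\{a\},\ \{c\},\ ab,\ bc,\ ac,\ abc\in\mathcal F.\tag{$*$}$$
If one exists, it can be chosen so that $\operatorname{span}A<\operatorname{span}B$ implies $A\prec B$. It then also satisfies (E).

*Proof.* Under $(*)$, the comparison $\{a\}\prec ab$ gives $ac\prec abc$, whereas $bc\prec\{c\}$ gives $abc\prec ac$.

Conversely, suppose $(*)$ never occurs. Compare sets of different spans by their spans. This ensures (D) and (E). Order the sets of span $(a,c)$ linearly as follows.

* If $\{a\},\{c\},ac\in\mathcal F$, then no triple $abc\in\mathcal F$ has both $ab$ and $bc$ in $\mathcal F$. List the triples with $bc\in\mathcal F$ by increasing $b$, then $ac$, and then the other triples by increasing $b$.
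* Otherwise, list the triples by increasing $b$. If $ac\in\mathcal F$, put it first when $\{a\}\in\mathcal F$ and last when $\{a\}\notin\mathcal F$.

To check (SI), let $A\prec B$ be sources of $x$-edges. They have size at most two, so $\operatorname{span}A<\operatorname{span}B$. We need only consider the case in which $A+x$ and $B+x$ have the same span $(a,c)$. Then $x\in\{a,c\}$, and $(A,B)$ is one of
$$(\{a\},ab),\qquad(ab,ab'),\qquad(bc,\{c\}),\qquad(bc,b'c),\qquad\text{with } b<b'.$$
In each case the listing gives $A+x\prec B+x$. ∎

Thus a family of rank at most 3 is a yes-instance of Strong exactly when $(*)$ holds for no three distinct objects. This can be tested in polynomial time.

### Derivations

We use the closure procedure of Maly and Woltran [8]. Start with the comparisons required by (D), and by (E) if it is imposed. Call these *basic steps*. In successive rounds, close under transitivity and add an *$x$-step* from $A+x$ to $B+x$ whenever $A\prec B$ has been derived for two sources of $x$-edges. We call $A\prec B$ the *premise* of that step.

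A suitable partial order exists exactly when no cycle arises. The procedure takes polynomial time, so Strong is in coNP. By induction, spans weakly increase along all steps. They strictly increase along basic steps.

### A network for 3-SAT

The following network uses the idea of paths avoiding forbidden pairs [4]. Let $\psi$ be a 3-CNF formula. For each literal occurrence $o$, take two objects $x_o,x'_o$. A *test* is an ordered pair $(\alpha,\beta)$ of objects. It is *passed* if $\alpha<\beta$.

Create one *stage* for each variable and one for each clause.

* A variable stage has one *branch* for each of its two literals. That branch carries the tests $(x_o,x'_o)$ for all occurrences $o$ of the literal.
* A clause stage has one branch for each of its occurrences $o$. That branch carries the single test $(x'_o,x_o)$.

Number the stages $1,\dots,m$, and take disjoint ordered pairs $J_0,\dots,J_m$ of new objects. Represent a branch of stage $i$ with tests $(\alpha_1,\beta_1),\dots,(\alpha_k,\beta_k)$ by the sequence of objects
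$$J_{i-1},\ r_0,\ \alpha_1,t_1,\beta_1,r_1,\ \dots,\ \alpha_k,t_k,\beta_k,r_k,\ J_i,$$
where the $r_j$ and $t_j$ are private to the branch.

Let $\mathcal N$ consist of all sets of two or three consecutive objects in these sequences. Every member other than the $J_i$ contains a private object. Therefore the edges of $\mathcal N$ form one path per branch, and these paths meet only at the $J_i$. Write $P=J_0=(p_1,p_2)$ and $Q=J_m=(q_1,q_2)$.

**Lemma 11.** The formula $\psi$ is satisfiable if and only if $P\prec Q$ is derivable in $\mathcal N$ under some order. If so, the order can be chosen with $p_1<p_2$ and $q_1<q_2$.

*Proof.* Given a satisfying assignment, choose the branch of the false literal in each variable stage, and the branch of a true occurrence in each clause stage. Joining these branches at the $J_i$ gives a sequence with no repeated object. Make this sequence increasing. Then (D) derives $P\prec Q$.

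Now let $\psi$ be unsatisfiable and fix an order. Suppose every stage had a branch passing all its tests. Make the literals of the chosen variable branches false. The occurrence $o$ chosen in a clause has $x'_o<x_o$, so its literal is not one of those and is true. This would satisfy $\psi$. Hence some stage has a failed test on every branch.

On each branch of that stage, choose a segment $r,\alpha,t,\beta,r'$ with $\beta<\alpha$. If $t<\alpha$, cut the edge $(r\alpha,r\alpha t)$. Otherwise $t>\beta$, and we cut the edge $(\beta r',t\beta r')$. Let $\mathcal U$ be the family of sets on the $P$-side of these cuts. Then $Q\notin\mathcal U$.

We show by induction that no step leaves $\mathcal U$.

* No basic step does, by the choice of the cuts.
* Let $t$ be the object added by a cut edge. There are exactly two $t$-edges. Their larger sets, $r\alpha t$ and $t\beta r'$, lie on the same side. So no $t$-step leaves $\mathcal U$.
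* For any other object $x$, each $x$-edge has both ends on the same side. An $x$-step leaving $\mathcal U$ would therefore have a premise leaving $\mathcal U$.

So $P\prec Q$ is not derivable. ∎

### Rank four

Take new objects $\ell,h$, and extend juxtaposition to unions. Put $W=\ell Qh$ and
$$\mathcal F=\mathcal N\cup\{\{\ell\},\ \{h\},\ \ell h,\ \ell p_1,\ \ell P,\ \ell Q,\ Qh,\ q_2h,\ W\}.$$
The set $W$ is the only member of size four.

**Suppose $\psi$ is satisfiable.** Use the order of Lemma 11, with $\ell$ first and $h$ last. Then $\{\ell\}\prec\ell p_1\prec\ell P\prec\ell Q$, so $\ell h\prec W$. Also $Qh\prec q_2h\prec\{h\}$, so $W\prec\ell h$. Thus $\mathcal F$ is a no-instance, even without (E).

**Conversely, suppose some order produces a cycle**, possibly using (E). By symmetry assume $\ell<h$. Take a cycle of steps from the first round in which one occurs. All its sets have the same span, so it contains no basic step. Its premises belong to an acyclic relation.

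The family $\mathcal F\setminus\{W\}$ avoids $(*)$, since its only singletons are $\{\ell\},\{h\}$ and no triple contains both objects. If the cycle avoided $W$, each of its premises would compare distinct sets of size at most two, and so would strictly increase the span. All its steps would then hold in the partial order of Proposition 10, which is impossible.

So the cycle contains $W$. The non-basic steps at $W$ can only be $\ell$-steps to or from $\ell h,\ell P,\ell Q$, and $h$-steps to or from $\ell h,Qh$. A neighbour of $W$ on the cycle must contain both extreme objects of $W$. There are three cases.

1. *The extremes are $q_1,q_2$.* The neighbour is $\ell Q$ or $Qh$. The premise compares $Q$ with another set of the same span, which requires a non-basic step at $Q$. This is impossible, since $Q$ is not the larger set of any edge.
2. *Exactly one extreme is in $Q$.* If the other extreme is $\ell$, the only possible neighbour is $\ell Q$. Entering and leaving $W$ would require both $Q\prec Qh$ and $Qh\prec Q$ as premises, contradicting acyclicity. If the other extreme is $h$, the same argument applies with $\ell Q$ and $Qh$ exchanged.
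3. *The extremes are $\ell,h$.* The only possible neighbour is $\ell h$.

So case 3 holds. The step from $\ell h$ to $W$ has premise $\{h\}\prec Qh$ or $\{\ell\}\prec\ell Q$. The former decreases the span, so the latter was derived.

A chain of steps from $\{\ell\}$ to $\ell Q$ uses only sets with minimum $\ell$ and maximum below $h$. These are among $\{\ell\},\ell p_1,\ell P,\ell Q$. The only possible step into $\ell Q$ is then the $\ell$-step from $\ell P$. Hence $P\prec Q$ was derived, and $\ell<\min P$. Since spans increase, all objects of $P$ and $Q$ lie strictly between $\ell$ and $h$.

Every set in the derivation of $P\prec Q$ also lies strictly between $\ell$ and $h$. For intermediate sets in a chain this follows from monotonicity of spans, and passing to a premise only removes objects. The whole derivation therefore lies in $\mathcal N$. By Lemma 11, $\psi$ is satisfiable.

Thus $\mathcal F$ is a yes-instance of Strong exactly when $\psi$ is unsatisfiable. This proves Theorem 2. ∎

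## 8. Weak orderability: proof of Theorem 3

A hypergraph colouring is *proper* if no hyperedge is monochromatic. We use the following theorem of Dinur, Regev and Smyth [3]; see also [2, 12] for this decision form.

> For every fixed $k\ge2$, it is NP-hard to distinguish 3-uniform hypergraphs with a proper 2-colouring from those with no proper $k$-colouring.

Take $k=19$. Given a 3-uniform hypergraph on $X$, let $\mathcal F$ consist of all sets of size at most 15 that contain a hyperedge. This family can be constructed in polynomial time.

**Suppose the hypergraph is 2-colourable.** As for bipartite graphs in [7], a 2-colouring yields a suitable order. Put all red objects below all blue objects. Give the $i$th object weight $-2^i$ if it is red and $2^i$ if it is blue, and rank sets by total weight.

Distinct sets have distinct weights, so this is a linear order satisfying (SI). Every $A\in\mathcal F$ contains both colours. An object above $\max A$ is therefore blue and an object below $\min A$ is red, which gives (D). Axiom (E) is vacuous.

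**Suppose the hypergraph is not 19-colourable.** Fix any order. We first find ten separated hyperedges by a greedy argument in the style of Pluhár [9].

Repeatedly remove the shortest initial segment that contains a hyperedge. Each such segment can be properly coloured with two colours, by giving its last object a colour of its own. The final remainder needs at most one colour. Using disjoint palettes, nine or fewer segments would give a proper 19-colouring. Hence there are hyperedges
$$E_0<E_1<\dots<E_9,$$
where $<$ between sets means that every object of the first precedes every object of the second. Write $\langle ij\cdots\rangle$ for $E_i\cup E_j\cup\cdots$.

Suppose a total preorder on $\mathcal F$ satisfies (D) and (I). Independence cannot be iterated directly, since its conclusion is not strict. We restore strictness after each application by a dominance step.

Let $A,B\in\mathcal F$. Let $G$ and $Y$ be three-element sets, with $Y$ disjoint from $A\cup B\cup G$. The following two rules hold as long as no intermediate set has more than 15 objects.

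* **(i)** If $A\prec B$ and $G<A\cup Y$, then $G\cup A\cup Y\prec B\cup Y$.
* **(ii)** If $A\prec G\cup B$ and $G<B\cup Y$, then $A\cup Y\prec B\cup Y$.

For (i), add one object of $Y$ to both sides by (I). Then add the largest unused object of $G$ to the left side, which makes the comparison strict by (D). Do this three times. For (ii), restore strictness instead by deleting the smallest remaining object of $G$ from the right side. Every intermediate set contains $A$ or $B$, and hence contains a hyperedge.

Now suppose $\langle4\rangle\prec\langle1278\rangle$.

1. Rule (i) with $G=E_3$ and $Y=E_9$ gives $\langle349\rangle\prec\langle12789\rangle$.
2. Dominance gives $\langle789\rangle\prec\langle9\rangle$. Rule (i) with $G=E_1$ and $Y=E_2$ gives $\langle12789\rangle\prec\langle29\rangle$.
3. Dominance gives $\langle2\rangle\prec\langle234\rangle$. Rule (ii) with $G=E_2$ and $Y=E_9$ gives $\langle29\rangle\prec\langle349\rangle$.

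No set used here has more than 15 objects, and the three conclusions form a cycle. By totality, $\langle1278\rangle\preceq\langle4\rangle$.

Reversing both orders, which exchanges the indices $i$ and $9-i$, gives $\langle5\rangle\preceq\langle1278\rangle$. Thus $\langle5\rangle\preceq\langle4\rangle$. But dominance gives $\langle4\rangle\prec\langle45\rangle\prec\langle5\rangle$, a contradiction.

So in the first case some order admits a ranking meeting every total specification. In the second case no order admits a ranking meeting any of them. This proves Theorem 3. ∎
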